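\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\atob}[2]{\emph{#1)} $\Rightarrow$ \emph{#2)}}
\DeclareMathOperator{\Hol}{H\ddot ol}

\title{Exact Conditions for Embedding Smoothness Spaces in Reproducing Kernel Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"olpple and Steinwart determined, up to the limiting cases, when there is a Hilbert space between two Besov or Triebel--Lizorkin spaces on a smooth bounded domain. We give a necessary and sufficient condition that holds for all $s\in\R$, all $0<p,q\le\infty$ and every bounded open set. It also covers $W^k_1$, $W^k_\infty$ and $C^k$. Whenever some Hilbert space fits in between, a Sobolev space $H^u$ does. As a consequence, a space of continuous functions from these scales is contained in a reproducing kernel Hilbert space, with no assumption on the kernel, if and only if $s>\max\{d/p,d/2\}$. We also treat unbounded domains, and we obtain exact criteria for H\"older spaces of exponent less than one on arbitrary metric spaces.
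\end{abstract}

\textbf{Mathematical Subject Classification (2020).} Primary 46E22; Secondary 46E15, 46E35, 47A68.

\textbf{Key Words.} Reproducing kernel Hilbert spaces, Factorization through Hilbert spaces, Besov and Triebel--Lizorkin spaces, Limiting embeddings, H\"older spaces, Majorizing measures.

\section{Introduction}

Kernel methods in learning, approximation and testing work in a reproducing kernel Hilbert space (RKHS), whereas the functions of interest are usually described by a smoothness space $E$. One would like the RKHS to contain $E$ and at the same time to keep some regularity, expressed by a second space $F$. Sch\"olpple and Steinwart \cite{ScSt} therefore posed the following problem.

\begin{question}
For which pairs of function spaces $E\subset F$ is there a Hilbert space $H$ with
\begin{equation}\label{eq:Q}
E\emb H\emb F\ ?
\end{equation}
\end{question}

If point evaluations are continuous on $F$, then such an $H$ is an RKHS. The choice $F=\ell_\infty(X)$ asks for an RKHS with bounded kernel.

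The central result of \cite{ScSt}, Theorem 21 there, concerns Besov and Triebel--Lizorkin spaces $E$ and $F$ on a smooth bounded domain in $\R^d$, with smoothness $s>t\ge0$ and integration indices $p_1,p_2\ge1$. It compares $s-t$ with
\begin{equation}\label{eq:threshold}
(d/p_1-d/2)_++(d/2-d/p_2)_+\,.
\end{equation}
The answer is positive if $s-t$ is larger than this number, and negative if $s-t$ is smaller and $t>0$. Theorem 22 of \cite{ScSt} is the analogue for bounded kernels. The case of equality is not classified there. It includes the Lipschitz functions on a square and the $1/2$-H\"older functions on an interval. For H\"older spaces on general metric spaces, \cite[Thm.~12]{ScSt} gives a necessary bound on the packing numbers, and the authors point out that they know no sufficient condition.

In related work, Steinwart showed that no RKHS contains $C(X)$ when $X$ is an uncountable compact metric space \cite{St24}, and he studied RKHSs containing the paths of a Gaussian process \cite{StGP}. Lu, Lin and Du \cite{LLD} replace the Hilbert space by a space of $L_p$-type.

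Our results are as follows.
\begin{itemize}
\item Theorem \ref{thm:main}, the main result, decides \eqref{eq:Q} for every pair of Besov, Triebel--Lizorkin and classical Sobolev spaces on every bounded open set. No parameter is excluded. At the threshold \eqref{eq:threshold} the answer depends on the fine indices and on the scale. For two Besov spaces it is positive exactly when $q_1\le2\le q_2$.
\item On $\R^d$, and on every unbounded open set if $t>d/p_2$, the only additional condition is $p_1\le2\le p_2$, see Theorem \ref{thm:unbounded}.
\item Theorem \ref{thm:any} determines, on every open set, which of these spaces lie in some RKHS and which lie in an RKHS with bounded kernel.
\item On an arbitrary metric space and for $\alpha<1$, an RKHS between $\Hol^\alpha$ and $\Hol^\beta$ exists if and only if an integral of the packing numbers converges. An RKHS between $\Hol^\alpha$ and $\ell_\infty$ exists if and only if there is a majorizing measure. See Theorems \ref{thm:pair} and \ref{thm:mm}.
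\end{itemize}

The negative results in \cite{ScSt} show that the inclusion $E\to F$ lacks type 2 or cotype 2. This cannot settle the threshold, because some of the inclusions that we exclude have both properties. Like \cite{ScSt} we use random signs and the parallelogram identity, an idea that goes back at least to Kwapie\'n \cite{Kw}. The difference is that we first determine the average size of the unknown norm of $H$ on each wavelet level, and then test many levels together. The positive part of Theorem \ref{thm:main} needs only classical embeddings.

One application concerns the comparison in \cite{ScSt} of maximum mean discrepancies (MMDs) with the Dudley metric on $(0,1)^d$. It was found there that an MMD with bounded kernel can dominate this metric for $d=1$ but not for $d\ge3$. Theorem \ref{thm:any} rules this out for all $d\ge2$ and all kernels.

Section \ref{sec:prelim} fixes the notation and collects the facts we quote. Section \ref{sec:general} contains two general lemmas, and Section \ref{sec:concrete} the results on concrete spaces. The proofs are in Section \ref{sec:proofs}.

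\section{Preliminaries}\label{sec:prelim}

All spaces are real and all underlying sets are non-empty. We write $\emb$ for a continuous inclusion, and $\lesssim$, $\asymp$ for estimates up to constants. Throughout, $(\e_i)$ denotes independent uniform random signs. In a Hilbert space $H$ we have
\begin{equation}\label{eq:par}
\E\Big\Vert\sum_i\e_if_i\Big\Vert_H^2=\sum_i\norm{f_i}_H^2\,.
\end{equation}
A quasi-Banach space of functions is \emph{proper} if its point evaluations are continuous. By the closed graph theorem, inclusions between proper spaces are continuous. For proper Banach spaces $E\subset F$, an intermediate RKHS exists if and only if the inclusion factors through a Hilbert space \cite[Thm.~6]{ScSt}. Taking a completion, we see that it suffices to find a seminorm $|\cdot|$ on $E$ that is \emph{Hilbertian}, that is, given by a symmetric bilinear form, and satisfies
\begin{equation}\label{eq:sandwich}
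\norm f_F\lesssim|f|\lesssim\norm f_E\,,\qquad f\in E.
\end{equation}

By a \emph{smoothness space} $A$ we mean one of the following spaces on $\R^d$:
\[
B^s_{p,q},\ F^s_{p,q}\quad(s\in\R,\ 0<p,q\le\infty),\qquad\qquad W^s_1,\ W^s_\infty,\ C^s\quad(s\in\N_0).
\]
Here $C^s$ consists of the functions with bounded continuous derivatives up to order $s$. The integration index $p$ of the last three spaces is $1$, $\infty$ and $\infty$, respectively. The list contains $W^s_p=F^s_{p,2}$ for $s\in\N_0$ and $1<p<\infty$, as well as the Hilbert spaces $H^u:=B^u_{2,2}=F^u_{2,2}$. For open $\Om\subset\R^d$, the space $A(\Om)$ consists of the restrictions to $\Om$ and carries the quotient quasi-norm.

We use the following standard embeddings \cite{Tr83,Tr20}, which pass to restrictions. Both scales increase with $q$. For each smoothness space $A$ there is a $q_0>0$ such that
\begin{equation}\label{eq:elem}
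B^s_{p,q_0}\emb A\emb B^s_{p,\infty}\emb B^{s-\delta}_{p,q'}\,,\qquad \delta>0,\ 0<q'\le\infty.
\end{equation}
If $p<r\le\infty$ and $s-d/p=s'-d/r$, then for all $q,q'$,
\begin{equation}\label{eq:sob}
B^s_{p,q}\emb B^{s'}_{r,q}\qquad\text{and}\qquad F^s_{p,q}\emb F^{s'}_{r,q'}\,.
\end{equation}

We also fix an orthonormal basis of compactly supported Daubechies wavelets
\[
\psi^G_{j,m}=2^{jd/2}\psi^G(2^j\cdot-m),\qquad j\in\N_0,\ m\in\Z^d,\ G\in\{0,1\}^d,
\]
where the scaling function $\psi^0$ occurs only for $j=0$. The regularity is taken large enough for the finitely many spaces in a given argument. Put $Q_{j,m}:=2^{-j}(m+[0,1)^d)$ and
\[
g_j:=2^{jd/2}\sum_{G,m}|\langle f,\psi^G_{j,m}\rangle|\,\eins_{Q_{j,m}}\,.
\]
By \cite[Thm.~1.20]{Tr08} and \cite[Prop.~1.11]{Tr20}, the wavelet expansion is an isomorphism onto the sequence spaces described by
\begin{equation}\label{eq:wav}
\begin{aligned}
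\norm f_{B^s_{p,q}}&\asymp\big\Vert(2^{js}\norm{g_j}_{L_p})_j\big\Vert_{\ell_q}\,,\\
\norm f_{F^s_{p,q}}&\asymp\big\Vert\,\norm{(2^{js}g_j)_j}_{\ell_q}\big\Vert_{L_p}\,,&&p<\infty,\\
\norm f_{F^s_{\infty,q}}&\asymp\sup_{l\ge0,\,m}\Big(2^{ld}\int_{Q_{l,m}}\sum_{j\ge l}(2^{js}g_j)^q\,dx\Big)^{1/q},&&q<\infty.
\end{aligned}
\end{equation}
Moreover, $F^s_{\infty,\infty}=B^s_{\infty,\infty}$.

Two consequences will be needed. First, if $f$ is a finite combination of wavelets supported in $\Om$, then every extension of $f_{|\Om}$ has the same coefficients for these wavelets. Hence \eqref{eq:wav} also describes the quasi-norm of such an $f$ in the restricted spaces. Second, let $\Om$ be bounded. Discarding the wavelets that vanish on $\Om$ and applying H\"older's inequality gives
\begin{equation}\label{eq:lowerp}
B^s_{r,q}(\Om)\emb B^s_{p,q}(\Om)\quad\text{and}\quad F^s_{r,2}(\Om)\emb F^s_{p,2}(\Om),\qquad p\le2\le r\le\infty.
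\end{equation}

In a metric space $(X,\rho)$, closed balls are denoted by $B(x,r)$. An \emph{$r$-packing} is a set whose points have mutual distances at least $r$, and $N(r)$ is the supremum of the sizes of all finite $r$-packings. For $0<\alpha\le1$, the space $\Hol^\alpha(X)$ is defined by the norm
\[
\norm f_\alpha:=\max\Big\{\sup_x|f(x)|,\ \sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(x,y)^\alpha}\Big\}.
\]
By McShane's theorem, a H\"older function on a subset extends to $X$ with the same norm.

\section{General Results}\label{sec:general}

The first lemma is a form of the familiar fact that a bounded kernel has finite trace. It lets us handle $L_1$ and $L_\infty$, for which no description like \eqref{eq:wav} is available.

\begin{lemma}\label{lem:trace}
Let $\Om\subset\R^d$ be bounded and open, let $H$ be a Hilbert space, and let $T:H\to L_\infty(\Om)$ be bounded and linear. Suppose that $(\eta_i)\subset L_2(\Om)$ satisfies $\norm{\sum_ic_i\eta_i}_{L_2}\lesssim\norm c_{\ell_2}$ for all finite sequences $c$. Then
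\[
\sum_i\ \sup_{\norm h_H\le1}\Big|\int_\Om\eta_i\,Th\,dx\Big|^2<\infty\,.
\]
\end{lemma}

The second lemma reduces arbitrary kernels to bounded ones. A similar localization is used for Gaussian processes in \cite{StGP}.

\begin{lemma}\label{lem:glue}
Let $E$ be a proper quasi-Banach space of continuous functions on a metric space $X$. Then $E$ is contained in an RKHS if and only if $X$ is a countable union of closed sets $X_n$ such that each $E_{|X_n}$ is contained in an RKHS $H_n$ on $X_n$ with bounded kernel. In this case the spaces $H_n$ can be chosen to consist of continuous functions.
\end{lemma}

\section{Applications to Concrete Spaces}\label{sec:concrete}

\subsection{Besov, Triebel--Lizorkin and Sobolev Spaces}\label{sec:besov}

Let $E=A_1(\Om)$ and $F=A_2(\Om)$, where $A_1$ and $A_2$ are smoothness spaces with parameters $(s,p_1,q_1)$ and $(t,p_2,q_2)$. They need not belong to the same scale, and we do not assume $E\subset F$. Define
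\[
a:=s-(d/p_1-d/2)_+\qquad\text{and}\qquad b:=t+(d/2-d/p_2)_+\,.
\]
Thus $a=b$ means that $s-t$ equals \eqref{eq:threshold}. The following table defines a condition (S) on the source $E$ and a condition (T) on the target $F$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
type of the space & (S) holds for $E$ & (T) holds for $F$\\ \hline
Besov & iff $q_1\le2$ & iff $q_2\ge2$\\
Triebel--Lizorkin & iff $p_1<2$ or $q_1\le2$ & iff $p_2>2$ or $q_2\ge2$\\
$W^k_1$ & iff $k\ge1$ and $d\ge2$ & always\\
$W^k_\infty$ or $C^k$ & always & never
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^d$ be bounded and open. Then the following statements are equivalent:
\begin{enumerate}
\item There is a Hilbert space $H$ with $E\emb H\emb F$.
\item There is a $u\in\R$ with $E\emb H^u(\Om)\emb F$.
\item Either $a>b$, or $a=b$ and both \emph{(S)} and \emph{(T)} hold.
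\end{enumerate}
\end{theorem}

For example, a Hilbert space between the H\"older--Zygmund spaces $B^s_{\infty,\infty}(\Om)$ and $B^t_{\infty,\infty}(\Om)$ exists if and only if $s-t>d/2$. If the source is $W^s_\infty(\Om)$ instead, the condition becomes $s-t\ge d/2$.

To see that type and cotype do not suffice, let $\Om$ be a ball and consider $B^{d/2}_{4,1}(\Om)\emb L_\infty(\Om)$. This inclusion passes through the type 2 space $B^{d/2}_{4,2}(\Om)$, and also through the cotype 2 space $B^{d/2}_{2,1}(\Om)$. It therefore has both type 2 and cotype 2. Yet $a=b$ and (T) fails, so there is no intermediate Hilbert space.

\begin{theorem}\label{thm:unbounded}
Let $\Om\subset\R^d$ be open and unbounded. Assume that $t>d/p_2$, or that $\Om$ contains infinitely many disjoint balls of equal radius. Then statements i) and ii) of Theorem \ref{thm:main} are equivalent, and they hold if and only if iii) holds and $p_1\le2\le p_2$.
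\end{theorem}

Some assumption is needed here, since $L_4(\Om)\emb L_2(\Om)\emb L_1(\Om)$ on every set of finite measure. Our next result dispenses with the target space.

\begin{theorem}\label{thm:any}
Let $\Om\subset\R^d$ be open, and let $A\emb C^0$ be a smoothness space with smoothness $s$ and integration index $p$.
\begin{enumerate}
\item $A(\Om)$ is contained in an RKHS if and only if $s>\max\{d/p,d/2\}$.
\item $A(\Om)$ is contained in an RKHS with bounded kernel if and only if $s>\max\{d/p,d/2\}$ and, in addition, $\Om$ is bounded or $p\le2$.
\end{enumerate}
\end{theorem}

In particular, no RKHS contains all Lipschitz functions on $(0,1)^2$, all $1/2$-H\"older functions on $(0,1)$, or all of $W^d_1((0,1)^d)$. For bounded kernels, the first example can also be deduced from the matching theorem of \cite{AKT}, and the last one for $d=1$ from \cite{KwPe}.

This also proves the claim on MMDs in the introduction. Suppose that the Dudley metric on $(0,1)^d$ is at most a constant times the MMD of an RKHS $H$, for all finitely supported probability measures. Then each Lipschitz function $f$ defines a bounded functional on the span of the differences $\delta_x-\delta_y$ in $H'$. Hence $f$ belongs to the RKHS $H+\R\eins$, which forces $d=1$.

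\subsection{H\"older Spaces on Metric Spaces}\label{sec:holder}

For connected $X$, it is shown in \cite[Thm.~12]{ScSt} that an RKHS between $\Hol^\alpha(X)$ and $\Hol^\beta(X)$ can only exist if $N(r)r^{2(\alpha-\beta)}$ stays bounded as $r\to0$. The exact condition is that this function be integrable against $dr/r$.

\begin{theorem}\label{thm:pair}
Let $X$ be a metric space and $0<\beta<\alpha\le1$. If
\begin{equation}\label{eq:entropy}
\int_0^1N(r)\,r^{2(\alpha-\beta)}\,\frac{dr}r<\infty\,,
\end{equation}
then there is an RKHS $H$ with $\Hol^\alpha(X)\subset H\subset\Hol^\beta(X)$. If $\alpha<1$ or $\beta>1/2$, then \eqref{eq:entropy} is also necessary.
\end{theorem}

For $\alpha=1$ and $\beta=1/2$, the growth of $N(r)$ does not determine the answer. Indeed, on $[0,1]$ the space $H^1$ is intermediate. The set $\{0,1\}^\N$ with $\rho(x,y)=2^{-\min\{i:x_i\ne y_i\}}$ also has $N(r)\asymp1/r$. It admits no intermediate RKHS, by Theorem \ref{thm:pair} applied to the metric $\rho^2$ and the exponents $1/2$ and $1/4$.

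For bounded kernels, measures take the place of packing numbers. We assume that $X$ is complete. This is no restriction, because passing to the completion changes neither $\Hol^\alpha(X)$ nor the supremum norm on it, and so does not affect \eqref{eq:sandwich}.

\begin{theorem}\label{thm:mm}
Let $X$ be a complete metric space and $0<\alpha<1$. Then the following statements are equivalent:
\begin{enumerate}
\item $\Hol^\alpha(X)$ is contained in an RKHS with bounded kernel.
\item There is an $R<\infty$ such that for all $n\ge1$ and $x_1,\dots,x_n\in X$,
\[
\E\sup_{\norm f_\alpha\le1}\Big|\sum_{i=1}^n\e_if(x_i)\Big|\le R\sqrt n\,.
\]
\item There is a Borel probability measure $\mu$ on $X$ with
\[
\sup_{x\in X}\int_0^1\frac{r^{\alpha-1}}{\sqrt{\mu(B(x,r))}}\,dr<\infty\,.
\]
\end{enumerate}
Moreover, $\Hol^\alpha(X)$ is contained in some RKHS if and only if $X$ is a countable union of closed subsets each of which satisfies iii).
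\end{theorem}

A measure as in \emph{iii)} is called majorizing. The implication \atob{iii}{i} is a direct consequence of an inequality of Bednorz \cite{Be06}, which builds on work of Talagrand \cite{Ta90}. Bednorz \cite{Be10} also proved that, for metrics such as $\rho^\alpha$, a majorizing measure is necessary for the sample boundedness of all processes with bounded increments. That property corresponds to $\Hol^\alpha(X)\to\ell_\infty(X)$ being 2-summing. What we add is that the a priori weaker properties \emph{i)} and \emph{ii)} already force such a measure to exist.

The implication \atob{iii}{i} also holds for $\alpha=1$. On general metric spaces, however, we do not obtain a characterization when $\alpha=1$ and the target is $\ell_\infty(X)$ or $\Hol^\beta(X)$ with $\beta\le1/2$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:general}}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
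Let $e_1,\dots,e_n\in H$ be orthonormal. Outside a null set we have $|\sum_lc_lTe_l(x)|\le\norm T$ for all $c$ in a countable dense subset of the unit sphere of $\R^n$. Hence $\sum_l|Te_l|^2\le\norm T^2$ almost everywhere, and $T:H\to L_2(\Om)$ is Hilbert--Schmidt. By duality, the assumption on $(\eta_i)$ says that $S:g\mapsto(\int\eta_ig)_i$ is bounded from $L_2(\Om)$ to $\ell_2$. The sum in the lemma is the squared Hilbert--Schmidt norm of $(ST)^*$, and so it is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Let $H\supset E$ be an RKHS with kernel $k$. After passing to a closed subspace we may assume that $E$ is dense in $H$. Then
\[
\sqrt{k(x,x)}=\sup\{f(x):f\in E,\ \norm f_H\le1\}
\]
is lower semicontinuous. Thus the sets $X_n:=\{x:k(x,x)\le n\}$ are closed, and they cover $X$. The RKHS $H_{|X_n}$ has a bounded kernel, and its elements are uniform limits of continuous functions.

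Conversely, the restriction maps $E\to H_n$ are bounded by the closed graph theorem. Denote their norms by $b_n$, and let $H$ consist of all $f:X\to\R$ with $f_{|X_n}\in H_n$ for all $n$ and
\[
\norm f_H^2:=\sum_n2^{-n}(1+b_n)^{-2}\norm{f_{|X_n}}_{H_n}^2<\infty\,.
\]
This space is isometric to the closed subspace of a weighted Hilbert sum of the $H_n$ formed by the families that agree on overlaps. Its point evaluations are continuous, and it contains $E$.
\end{proof}

\subsection{Proofs for Section \ref{sec:besov}}

We begin with the embeddings that give the positive results.

\begin{lemma}\label{lem:positive}
Let $\Om\subset\R^d$ be open.
\begin{enumerate}
\item Suppose that $\Om$ is bounded or $p_1\le2$. Then $E\emb H^u(\Om)$ for all $u<a$, and also for $u=a$ if \emph{(S)} holds.
\item Suppose that $\Om$ is bounded or $p_2\ge2$. Then $H^u(\Om)\emb F$ for all $u>b$, and also for $u=b$ if \emph{(T)} holds.
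\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sob} and \eqref{eq:lowerp}, the respective assumptions give
\[
B^s_{p_1,q}(\Om)\emb B^a_{2,q}(\Om)\qquad\text{and}\qquad B^b_{2,q}(\Om)\emb B^t_{p_2,q}(\Om)
\]
for every $q$. Together with \eqref{eq:elem}, this proves the claims for $u<a$ and $u>b$. It also proves the endpoint claims for Besov spaces.

For a Triebel--Lizorkin source we use \eqref{eq:sob} if $p_1<2$. If $p_1\ge2$ and $q_1\le2$, we use $E\emb F^s_{p_1,2}(\Om)\emb H^s(\Om)$. For a Triebel--Lizorkin target we use \eqref{eq:sob} if $p_2>2$. If $p_2\le2$ and $q_2\ge2$, we use $H^t(\Om)\emb F^t_{p_2,2}(\Om)\emb F$.

For bounded $\Om$, multiplication by a cutoff function shows
\[
C^k(\Om)\emb W^k_\infty(\Om)\emb H^k(\Om)\emb W^k_1(\Om).
\]
Finally, let $k\ge1$ and $d\ge2$, and put $r:=d/(d-1)\in(1,2]$. The Gagliardo--Nirenberg inequality and \eqref{eq:sob} give $W^k_1\emb W^{k-1}_r=F^{k-1}_{r,2}\emb H^{k-d/2}$.
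\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:positive} gives \atob{iii}{ii}, and \atob{ii}{i} is trivial. So assume $E\emb H\emb F$.

\textbf{Step 1: two random test functions.}
Write $\psi:=\psi^{(1,\dots,1)}$, and let $\psi_{j,m}$ denote the corresponding wavelets. Choose a dyadic cube $Q$ of side length $2^{-j_0}$, $j_0\ge1$, such that $\psi_{j,m}$ is supported in $\Om$ whenever $Q_{j,m}\subset Q$. For $j\ge j_0$ put
\[
\Lambda_j:=\{m:Q_{j,m}\subset Q\},\qquad n_j:=|\Lambda_j|=2^{(j-j_0)d},\qquad
h_j:=\frac1{n_j}\sum_{m\in\Lambda_j}\norm{\psi_{j,m}}_H^2\,.
\]
Given a finite sequence $(c_j)_{j\ge j_0}$, define
\[
f:=\sum_jc_jn_j^{-1/2}\sum_{m\in\Lambda_j}\e_{j,m}\psi_{j,m}\qquad\text{and}\qquad
\tilde f:=\sum_jc_j\e_j\psi_{j,m_j}\,,
\]
where $m_j$ is uniformly distributed on $\Lambda_j$ and independent of the signs. By \eqref{eq:par}, both functions have the same mean square norm in $H$:
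\begin{equation}\label{eq:same}
\E\norm f_H^2=\E\norm{\tilde f}_H^2=\sum_jc_j^2h_j\,.
\end{equation}
The functions $g_j$ in \eqref{eq:wav} equal $2^{j_0d/2}|c_j|\eins_Q$ for $f$, and $2^{jd/2}|c_j|\eins_{Q_{j,m_j}}$ for $\tilde f$. Hence, for every realization,
\begin{align}
\norm f_{B^\sigma_{p,q}(\Om)}\asymp\norm f_{F^\sigma_{p,q}(\Om)}&\asymp\norm{(2^{j\sigma}c_j)_j}_{\ell_q}\,,\label{eq:spread}\\
\norm{\tilde f}_{B^\sigma_{p,q}(\Om)}&\asymp\norm{(2^{j(\sigma+d/2-d/p)}c_j)_j}_{\ell_q}\,.\label{eq:peak}
\end{align}
If only one $c_j$ is non-zero, the right-hand sides do not depend on $q$. By \eqref{eq:elem}, both estimates then hold in every smoothness space with parameters $\sigma$ and $p$. Since
\[
a=\min\{s,\ s+d/2-d/p_1\}\qquad\text{and}\qquad b=\max\{t,\ t+d/2-d/p_2\},
\]
we obtain $4^{jb}\lesssim h_j\lesssim4^{ja}$ from \eqref{eq:same}. Thus $a\ge b$. From now on let $a=b$, so that
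\begin{equation}\label{eq:hj}
h_j\asymp4^{ja},\qquad j\ge j_0.
\end{equation}
It remains to verify (S) and (T).

\textbf{Step 2: the fine indices.}
Take $c_j=2^{-ja}$ on $J$ consecutive levels and $c_j=0$ elsewhere. By \eqref{eq:hj}, the quantity \eqref{eq:same} is of order $J$.

If $E$ is a Besov or Triebel--Lizorkin space with $p_1\ge2$, then $a=s$ and \eqref{eq:spread} gives $\norm f_E\asymp J^{1/q_1}$. If $E$ is a Besov space with $p_1<2$, then \eqref{eq:peak} gives $\norm{\tilde f}_E\asymp J^{1/q_1}$. In both cases $J^{1/2}\lesssim J^{1/q_1}$ for all $J$, and so $q_1\le2$.

If $F$ is a Besov or Triebel--Lizorkin space with $p_2\le2$, then $\norm f_F\asymp J^{1/q_2}$. If $F$ is a Besov space with $p_2>2$, then $\norm{\tilde f}_F\asymp J^{1/q_2}$. In both cases $J^{1/q_2}\lesssim J^{1/2}$, and so $q_2\ge2$. This proves (S) and (T) for the first two rows of the table.

\textbf{Step 3: the targets $W^k_\infty$ and $C^k$.}
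For $k\in\N_0$, $j\ge j_0$ and $m\in\Lambda_j$ put $\eta_{j,m}:=2^{-jk}\partial_1^k\psi_{j,m}$. This family satisfies the assumption of Lemma \ref{lem:trace}, since \eqref{eq:wav} gives
\[
\Big\Vert\sum c_{j,m}\eta_{j,m}\Big\Vert_{L_2}\lesssim\Big\Vert\sum c_{j,m}2^{-jk}\psi_{j,m}\Big\Vert_{H^k}\asymp\norm c_{\ell_2}\,.
\]
Suppose that $F$ is $W^k_\infty(\Om)$ or $C^k(\Om)$, so that $a=b=k+d/2$. Then $T:=\partial_1^k$ is bounded from $H$ to $L_\infty(\Om)$, and
\[
\int_\Om\eta_{j,m}\,T\psi_{j,m}\,dx=2^{jk}\norm{\partial_1^k\psi}_{L_2}^2\,.
\]
The last norm is positive because $\psi\ne0$ has compact support. Using first Lemma \ref{lem:trace} and then the inequality between the harmonic and the arithmetic mean, we find
\[
\infty>\sum_{j\ge j_0}\sum_{m\in\Lambda_j}\frac{4^{jk}}{\norm{\psi_{j,m}}_H^2}\ge\sum_{j\ge j_0}\frac{4^{jk}n_j}{h_j}\,.
\]
By \eqref{eq:hj} the terms of the last series are bounded away from zero, a contradiction.

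\textbf{Step 4: the source $W^k_1$.}
Suppose that $E=W^k_1(\Om)$ with $k=0$ or $d=1$, so that $a=k-d/2$. There is a bounded operator $V:L_1(\Om)\to E$ with $V\eta_{j,m}=2^{-jk}\psi_{j,m}$. For $k=0$ this is the identity. For $d=1$ we extend by zero, integrate $k$ times from $-\infty$, multiply by a smooth cutoff function that equals one on $\Om$, and restrict to $\Om$.

Regard $V$ as a map into $H$ and apply Lemma \ref{lem:trace} to its adjoint $T:H\to L_\infty(\Om)$. This yields
\[
\infty>\sum_{j\ge j_0}\sum_{m\in\Lambda_j}\norm{V\eta_{j,m}}_H^2=\sum_{j\ge j_0}4^{-jk}n_jh_j\,,
\]
which again contradicts \eqref{eq:hj}. All cases in which (S) or (T) fails have now been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
If \emph{iii)} holds and $p_1\le2\le p_2$, then Lemma \ref{lem:positive} gives \emph{ii)}, and hence \emph{i)}.

Conversely, let $E\emb H\emb F$ and let $U\subset\Om$ be an open ball. With its quotient norm, $H_{|U}$ is a Hilbert space between $A_1(U)$ and $A_2(U)$. So \emph{iii)} holds by Theorem \ref{thm:main}. We will find functions $f_1,f_2,\dots$ such that
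\begin{equation}\label{eq:far}
\Big\Vert\sum_{n\in I}\pm f_n\Big\Vert_E\lesssim|I|^{1/p_1}\qquad\text{and}\qquad
\Big\Vert\sum_{n\in I}\pm f_n\Big\Vert_F\gtrsim|I|^{1/p_2}
\end{equation}
for all finite $I\ne\emptyset$ and all signs. Then $\norm{f_n}_H\asymp1$, and \eqref{eq:par} gives $|I|^{1/p_2}\lesssim|I|^{1/2}\lesssim|I|^{1/p_1}$. This means $p_1\le2\le p_2$.

If $\Om$ contains infinitely many disjoint balls of equal radius, we take distinct wavelets of one fixed level that are supported in $\Om$. Then \eqref{eq:far} follows from \eqref{eq:elem} and \eqref{eq:wav}.

For a general unbounded $\Om$, choose points $x_n\in\Om$ so far apart that the support of each basis function contains at most one of them. The integer translates of $\psi^0$ sum to one and have bounded overlap. Hence one of them, say $f_n$, satisfies $|f_n(x_n)|\ge c$, with $c>0$ independent of $n$. The first estimate in \eqref{eq:far} follows as before.

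To prove the second estimate when $t>d/p_2$, fix $0<\delta<t-d/p_2$. For $f\in A_2\emb B^{d/p_2+\delta}_{p_2,p_2}$, the numbers $2^{j(d/2+\delta)}|\langle f,\psi^G_{j,m}\rangle|$ have $\ell_{p_2}$-quasi-norm $\lesssim\norm f_{A_2}$. The wavelet series therefore converges uniformly, and $|f(x_n)|$ is at most a constant times the supremum of these numbers over the basis functions whose support contains $x_n$. For different $n$ these sets of basis functions are disjoint. Consequently $\norm{(f(x_n))_n}_{\ell_{p_2}}\lesssim\norm f_{A_2}$. Applying this to all extensions of $\sum_{n\in I}\pm f_n$ completes the proof of \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
For $E=A(\Om)$, the condition $s>\max\{d/p,d/2\}$ is the same as $a>d/2$. Assume that it holds and fix $u\in(d/2,a)$. If $\Om$ is bounded or $p\le2$, then $E\subset H^u(\Om)$ by Lemma \ref{lem:positive}, and this is an RKHS with bounded kernel. For general $\Om$, we combine the bounded case with Lemma \ref{lem:glue} for $X_n:=\Om\cap B(0,n)$.

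Conversely, let $E$ be contained in an RKHS. By Baire's theorem, one of the sets $X_n$ from Lemma \ref{lem:glue} contains an open ball $U$. So $A(U)$ lies in an RKHS of bounded continuous functions on $U$, which embeds into $L_\infty(U)=W^0_\infty(U)$. For this target $b=d/2$ and (T) fails. Theorem \ref{thm:main} therefore gives $a>d/2$.

Finally, let $\Om$ be unbounded and $E\subset H\subset\ell_\infty(\Om)$. The translates $f_n$ of $\psi^0$ from the preceding proof satisfy $\norm{f_n}_H\gtrsim|f_n(x_n)|\ge c$. Then \eqref{eq:par} and the first estimate in \eqref{eq:far} give $|I|^{1/2}\lesssim|I|^{1/p}$, that is, $p\le2$.
\end{proof}

\subsection{Proofs for Section \ref{sec:holder}}

Replacing $\rho$ by $\min\{\rho,1\}$ changes the H\"older norms by at most a factor of two and leaves the integrals in Theorems \ref{thm:pair} and \ref{thm:mm} unchanged. We therefore assume $\rho\le1$. Put $r_j:=8^{-j}$ and
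\[
\phi_{j,z}(x):=r_j^\alpha\min\big\{1,\,(2-\rho(x,z)/r_j)_+\big\},\qquad j\ge1,\ x,z\in X.
\]
Bumps of a single radius were used in \cite{ScSt}. For $\alpha<1$ all radii can be used at once.

\begin{lemma}\label{lem:bumps}
Let $0<\alpha<1$, and let $Z_j$ be a $4r_j$-packing for each $j\ge1$. Then every finite signed sum of the functions $\phi_{j,z}$, $z\in Z_j$, has $\Hol^\alpha$-norm at most $C_\alpha$, where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
For fixed $j$, the sets $\{\phi_{j,z}\ne0\}$ are disjoint. The part of the sum on level $j$ is thus bounded by $r_j^\alpha$, and it is a difference of two maxima of $r_j^{\alpha-1}$-Lipschitz functions. Its increment between $x$ and $y$ is therefore at most $2r_j^\alpha\min\{1,\rho(x,y)/r_j\}$. Now use
\begin{equation}\label{eq:geom}
\sum_{j\ge0}r_j^\theta\min\{1,r/r_j\}\lesssim r^\theta,\qquad 0<r\le1,
\end{equation}
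which holds for each $0<\theta<1$ by summing two geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Put $\gamma:=2(\alpha-\beta)$. Choose sets $\{x_0\}=T_0\subset T_1\subset\cdots$ such that $T_j$ is a $4r_j$-packing that is maximal under inclusion. For each $x\in X$ fix $\pi_jx\in T_j$ with $\rho(x,\pi_jx)<4r_j$. Since $N(8r_j)\le|T_j|\le N(4r_j)$, condition \eqref{eq:entropy} is equivalent to $\sum_jN(r_j)r_j^\gamma<\infty$, and also to $\sum_j|T_j|r_j^\gamma<\infty$.

\textbf{Sufficiency.}
For $j\ge1$ consider the seminorm
\[
\omega_j(f):=\max\{|f(y)-f(z)|:y,z\in T_j,\ \rho(y,z)\le36r_j\}.
\]
It depends on only $|T_j|$ values of $f$. By John's ellipsoid theorem, applied modulo the null space of $\omega_j$, there is a Hilbertian seminorm $|\cdot|_j$ with $\omega_j\le|\cdot|_j\le|T_j|^{1/2}\omega_j$. Define
\[
|f|^2:=f(x_0)^2+\sum_{j\ge1}r_j^{-2\beta}|f|_j^2\,.
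\]
From $\omega_j(f)\le(36r_j)^\alpha\norm f_\alpha$ and \eqref{eq:entropy} we get $|f|\lesssim\norm f_\alpha$.

For $x\ne y$ choose $j\ge1$ with $r_j<\rho(x,y)\le8r_j$. Then $\rho(\pi_jx,\pi_jy)\le16r_j$. Moreover, $\rho(\pi_{i-1}x,\pi_ix)\le36r_i$ for all $i\ge1$, and likewise for $y$. Since $f\in\Hol^\alpha(X)$ is continuous and $\omega_i(f)\le r_i^\beta|f|$, it follows that
\[
|f(x)-f(y)|\le\omega_j(f)+2\sum_{i>j}\omega_i(f)\lesssim r_j^\beta|f|\le\rho(x,y)^\beta|f|\,.
\]
Together with $|f(x_0)|\le|f|$ this gives $\norm f_\beta\lesssim|f|$, so \eqref{eq:sandwich} holds.

\textbf{Necessity for $\alpha<1$.}
Let $Z_j:=T_j\setminus T_{j-1}$. For $z\in Z_j$ we have $4r_j\le\rho(z,\pi_{j-1}z)<32r_j$. Evaluating $\phi_{j,z}$ at these two points gives
\[
\norm{\phi_{j,z}}_H\gtrsim\norm{\phi_{j,z}}_\beta\ge32^{-\beta}r_j^{\alpha-\beta}.
\]
Lemma \ref{lem:bumps} and \eqref{eq:par}, applied to finite subfamilies, yield $\sum_j|Z_j|r_j^\gamma<\infty$. Since $|T_j|=1+\sum_{i=1}^j|Z_i|$ and $\gamma>0$, we conclude that $\sum_j|T_j|r_j^\gamma<\infty$.

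\textbf{Necessity for $\alpha=1$ and $\beta>1/2$.}
Now $0<\gamma<1$. Let $T\subset X$ be finite. By McShane's theorem, all $f:T\to\R$ satisfy $\norm f_\beta\lesssim\norm f_{H_{|T}}\lesssim\norm f_1$, with constants independent of $T$.

Let $\Gamma_j$ be the graph on $T$ that joins points at distance at most $r_j$, and let $c_j$ be its number of components. Then $c_0=1$. For $j\ge1$, at least $c_j-c_{j-1}$ components $K$ of $\Gamma_j$ are not components of $\Gamma_{j-1}$. Each such $K$ is within distance $r_{j-1}$ of $T\setminus K$, so $\norm{r_j\eins_K}_\beta\ge8^{-\beta}r_j^{1-\beta}$.

Every signed sum of these functions $r_j\eins_K$, over all $j\ge1$, has $\Hol^1$-norm at most $3$. Indeed, it is bounded by $\sum_{j\ge1}r_j$, and its increment between $x$ and $y$ is at most $2\sum_{r_j<\rho(x,y)}r_j$. Hence \eqref{eq:par} gives $\sum_j(c_j-c_{j-1})r_j^\gamma\lesssim1$.

The components of $\Gamma_j$ can be merged into those of $\Gamma_{j-1}$ by $c_j-c_{j-1}$ edges of length at most $r_{j-1}$. Doing so for all $j$ produces a spanning tree of $T$ whose edge lengths $\ell_e$ satisfy $\sum_e\ell_e^\gamma\lesssim1$. A closed walk around this tree visits every point and uses each edge twice. Measuring its length in the metric $\min\{\rho,r_j\}$, we see that the packing numbers of $T$ satisfy
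\[
N_T(r_j)\le1+2\sum_e\min\{1,\ell_e/r_j\}.
\]
By \eqref{eq:geom} with $\theta=\gamma$ we obtain $\sum_jN_T(r_j)r_j^\gamma\lesssim1$, uniformly in $T$. Finitely many finite packings of $X$ always lie in a common finite $T$, and therefore $\sum_jN(r_j)r_j^\gamma<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mm}]
\atob{iii}{i}.
Condition \emph{iii)} implies $\inf_x\mu(B(x,r))>0$ for each $r>0$. Thus $\mu$ has full support, and $X$ is totally bounded and hence compact. We quote \cite[Prop.~2.1]{Be06} with exponent $2$. Let $(X,\tau)$ be a compact metric space, and let $\mu$ be a probability measure of full support with
\[
\sup_x\int_0^{\operatorname{diam}X}\mu(B_\tau(x,r))^{-1/2}\,dr<\infty\,.
\]
Then there are a probability measure $\pi$ on $X\times X$ and a constant $C$ such that every continuous $f$ satisfies
\[
\sup_{x,y}|f(x)-f(y)|^2\le C\int\frac{|f(y)-f(z)|^2}{\tau(y,z)^2}\,d\pi(y,z)\,,
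\]
where $0/0:=0$. For $\tau:=\rho^\alpha$ the hypothesis follows from \emph{iii)} by a substitution. Define $|f|^2$ as the sum of $f(x_0)^2$ and the last integral, where $x_0\in X$ is fixed. Then \eqref{eq:sandwich} holds for $E=\Hol^\alpha(X)$ and $F=\ell_\infty(X)$.

\atob{i}{ii}.
If $k$ is the kernel, then the expectation in \emph{ii)} is at most a constant times
\[
\E\Big\Vert\sum_{i=1}^n\e_ik(\cdot,x_i)\Big\Vert_H\le\sqrt{n\sup\nolimits_xk(x,x)}\,.
\]

\atob{ii}{iii}.
For a probability measure $\mu$ write
\[
\sigma_\mu(x):=\sum_{j\ge0}r_j^\alpha\,\mu(B(x,r_j))^{-1/2}.
\]
The integral in \emph{iii)} is at most $8^\alpha\alpha^{-1}\sigma_\mu(x)$. So it suffices to find a $\mu$ for which $\sigma_\mu$ is bounded.

\textbf{Step 1: empirical measures.}
We claim that every $\nu=\frac1n\sum_{i=1}^n\delta_{x_i}$, with repetitions allowed, satisfies
\begin{equation}\label{eq:weakmm}
\int\sigma_\nu\,d\nu\le M:=64^\alpha\sqrt2\,C_\alpha R\,.
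\end{equation}
Put $v_j(x):=\nu(B(x,r_j))$. For each $j\ge1$ we partition the support of $\nu$ as follows. Among the remaining points choose a $z$ that maximizes $v_j$, and let $D_z$ be the set of remaining points at distance less than $4r_j$ from $z$. Remove $D_z$ and repeat. The chosen centers form a $4r_j$-packing $Z_j$.

For $x\in D_z$ we have $v_j(x)\le v_j(z)$ by the choice of $z$. We also have $v_{j-1}(x)\ge\nu(D_z)$, because $D_z$ has diameter at most $8r_j=r_{j-1}$. Hence
\[
P_j:=\int\frac{v_j^{1/2}}{v_{j-1}}\,d\nu\le\sum_{z\in Z_j}v_j(z)^{1/2}.
\]
Since $\phi_{j,z}=r_j^\alpha$ on $B(z,r_j)$, Khintchine's inequality gives
\[
r_j^\alpha v_j(z)^{1/2}\le\norm{\phi_{j,z}}_{L_2(\nu)}\le\sqrt{2/n}\;\E\Big|\sum_{i=1}^n\e_i\phi_{j,z}(x_i)\Big|\,.
\]
We sum over $z\in Z_j$ and finitely many $j$. For each realization of $(\e_i)$, the sum of the absolute values equals $\sum_i\e_if(x_i)$ for a suitable signed sum $f$ of the $\phi_{j,z}$. Lemma \ref{lem:bumps} and \emph{ii)} therefore yield
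\begin{equation}\label{eq:Pj}
\sum_{j\ge1}r_j^\alpha P_j\le\sqrt2\,C_\alpha R\,.
\end{equation}
Let $I_j:=\int v_j^{-1/2}d\nu$ and $I:=\int\sigma_\nu\,d\nu=\sum_{j\ge0}r_j^\alpha I_j$. Note that $I<\infty$, because $I_j\le\sqrt n$. The Cauchy--Schwarz inequality gives $I_{j-1}\le(P_jI_j)^{1/2}$, and a second application gives
\[
I=8^\alpha\sum_{j\ge1}r_j^\alpha I_{j-1}\le8^\alpha\Big(\sum_{j\ge1}r_j^\alpha P_j\Big)^{1/2}I^{1/2}.
\]
Together with \eqref{eq:Pj} this proves \eqref{eq:weakmm}.

\textbf{Step 2: finite subsets.}
We use a convexity argument due to Fernique, see \cite{Ta21}. Let $T\subset X$ be finite. Let $\mathcal C$ be the set of all $g\in\R^T$ such that $g\ge\sigma_\mu$ on $T$ for some probability measure $\mu$ with support $T$. This set is convex, since $\mu\mapsto\sigma_\mu(x)$ is convex.

Suppose that $\mathcal C$ does not meet the open convex set $\{g:\max g<2M+1\}$. A separating functional must have non-negative coefficients. After normalization it is a probability measure $\lambda$ on $T$ with $\int\sigma_\mu\,d\lambda\ge2M+1$ for all $\mu$ as above. Choose $\mu\ge\lambda/2$ with positive rational weights. Then \eqref{eq:weakmm} gives $\int\sigma_\mu\,d\lambda\le2\int\sigma_\mu\,d\mu\le2M$, a contradiction. So there is a probability measure $\mu_T$ on $T$ with $\sigma_{\mu_T}\le2M+1$ on $T$.

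\textbf{Step 3: passing to the limit.}
For the uniform measure on $n$ points with mutual distances greater than $r_j$, the bound \eqref{eq:weakmm} gives $r_j^\alpha\sqrt n\le M$. Thus $X$ is totally bounded and hence compact. Choose increasing finite sets $S_n$ with dense union. After passing to a subsequence, $\mu_n:=\mu_{S_n}$ converges weakly to a probability measure $\mu$.

Given $x\in X$, take $x_n\in S_n$ with $x_n\to x$. For every $\delta>0$ the portmanteau theorem gives
\[
\limsup_n\mu_n(B(x_n,r_j))\le\mu(B(x,r_j+\delta)).
\]
Letting $\delta\to0$ and using Fatou's lemma, we obtain $\sigma_\mu(x)\le\liminf_n\sigma_{\mu_n}(x_n)\le2M+1$. This proves \emph{iii)}.

The last assertion of the theorem follows from Lemma \ref{lem:glue}, since $\Hol^\alpha(X)_{|X_n}=\Hol^\alpha(X_n)$ by McShane's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady. On optimal matchings. \emph{Combinatorica}, 4:259--264, 1984.

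\bibitem{Be06} W.~Bednorz. A theorem on majorizing measures. \emph{Ann. Probab.}, 34:1771--1781, 2006.

\bibitem{Be10} W.~Bednorz. Majorizing measures on metric spaces. \emph{C. R. Math. Acad. Sci. Paris}, 348:75--78, 2010.

\bibitem{Kw} S.~Kwapie\'n. Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients. \emph{Studia Math.}, 44:583--595, 1972.

\bibitem{KwPe} S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Math.}, 34:43--68, 1970.

\bibitem{LLD} Y.~Lu, D.~Lin, and Q.~Du. Which spaces can be embedded in $\mathcal L_p$-type reproducing kernel Banach space? A characterization via metric entropy. arXiv:2410.11116, 2024.

\bibitem{ScSt} M.~Sch\"olpple and I.~Steinwart. Which spaces can be embedded in reproducing kernel Hilbert spaces? arXiv:2312.14711, 2023.

\bibitem{St24} I.~Steinwart. Reproducing kernel Hilbert spaces cannot contain all continuous functions on a compact metric space. \emph{Arch. Math.}, 122:553--557, 2024.

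\bibitem{StGP} I.~Steinwart. When does a Gaussian process have its paths in a reproducing kernel Hilbert space? arXiv:2407.11898, 2024.

\bibitem{Ta90} M.~Talagrand. Sample boundedness of stochastic processes under increment conditions. \emph{Ann. Probab.}, 18:1--49, 1990.

\bibitem{Ta21} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2nd edition, 2021.

\bibitem{Tr83} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\bibitem{Tr08} H.~Triebel. \emph{Function Spaces and Wavelets on Domains}. European Mathematical Society, 2008.

\bibitem{Tr20} H.~Triebel. \emph{Theory of Function Spaces IV}. Birkh\"auser, 2020.

\end{thebibliography}

\end{document}
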